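\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\KR}{K\!R}

\title[T-duality characterizes $K$-theory]
{Topological T-duality characterizes equivariant and Real $K$-theory}
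\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We classify the equivariant cohomology theories which can be twisted by gerbes and satisfy topological T-duality. For a finite group, with or without orientifold elements, they are exactly the modules over equivariant Real $K$-theory, and the dualities for two pairs of tori imply all the others. Moreover, these modules form the universal stable tensor category, built from equivariant spaces and line bundles, in which dual tori are dual objects. Thus transfers and Bott periodicity are consequences of T-duality. The classification extends to all compact Lie groups, and singles out $K$-theory precisely when the identity component is abelian.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

\subsection{Twisted theories}

Let $G$ be a compact Lie group and $\phi : G \to \{ \pm 1 \}$ a continuous homomorphism. A \textit{Real vector bundle} on a $G$-space is a complex vector bundle with a lift of the action, such that $g$ acts linearly if $\phi(g) = 1$ and antilinearly otherwise. We write $K$ for the genuine $G$-spectrum representing the $K$-theory of such bundles. If $\phi$ is trivial, this is equivariant $K$-theory. For $G = \Z/2$, its shift by the sign representation is then the variant $K_\pm$ studied by Gomi \cite{G}. If $G = \Z/2$ and $\phi$ is non-trivial, then $K$ is Atiyah's $\KR$ \cite{A}.

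A cohomology theory can be twisted by gerbes once line bundles act on it. Let $P$ be the classifying $G$-space of Real line bundles. The tensor product makes
$$
R = \Sigma^\infty_+ P
$$
a commutative ring in genuine $G$-spectra, and we call an $R$-module $M$ a \textit{twisted theory}. It assigns groups $M^{\tau + n}(X)$ to a $G$-space $X$ with an equivariant gerbe $\tau$. The inclusion of line bundles into vector bundles gives a ring map $R \to K$, so that every $K$-module is a twisted theory.

Topological T-duality \cite{BEM,BS,BRS} relates two torus bundles $E$ and $\hat{E}$ over $X$ carrying gerbes $\tau$ and $\hat{\tau}$. For any twisted theory, it provides a transformation
$$
\TT : \ M^{\tau + n}(E) \longrightarrow M^{\hat{\tau} - V + n}(\hat{E}),
$$
where $V$ is the vertical tangent bundle of $E$. We allow equivariant affine torus bundles of any rank (Definition \ref{dfn:triple}). Following Bunke and Schick, we call $M$ \textit{T-admissible} if $\TT$ is always bijective. Much of the literature verifies that some version of $K$-theory has this property. The present paper determines all the theories that have it.

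\subsection{Main theorem}

A lattice $\Lambda$ with $G$-action defines a pair of dual tori
\begin{align*}
T_\Lambda &= (\Lambda \otimes \R)/\Lambda, &
\hat{T}_\Lambda &= \Hom(\Lambda, U(1)),
\end{align*}
where $G$ acts on $U(1)$ by complex conjugation through $\phi$. Their product carries the Poincar\'e line bundle $\LL_\Lambda$. For a finite group $G$, two lattices will matter: $\Z$ with the trivial action, and the augmentation ideal $I_G \subset \Z[G]$. The second gives the maximal tori of $SU(|G|)$ and $PU(|G|)$, whose coordinates are permuted by $G$.

\begin{thm} \label{thm:main}
Suppose that the identity component of $G$ is abelian. For a twisted theory $M$, the following are equivalent:
\begin{itemize}
\item[(a)]
$M$ is T-admissible.

\item[(b)]
The $R$-module structure of $M$ extends to a $K$-module structure.
\end{itemize}
The extension in (b) is unique up to a contractible choice. If $G$ is finite, then these conditions are also equivalent to:
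\begin{itemize}
\item[(c)]
For $\Lambda = \Z$ and $\Lambda = I_G$, and for every $X$, the transformation $\TT$ between $X \times T_\Lambda$ and $X \times \hat{T}_\Lambda$, with trivial gerbes, is bijective.
\end{itemize}
\end{thm}

In Theorem \ref{thm:main}, the theories are genuine $G$-spectra from the start. They therefore come with transfers and a grading by representations. Our second theorem shows that T-duality produces this structure too.

By a \textit{tensor theory} we mean the following data:
\begin{itemize}
\item
a stable presentably symmetric monoidal $\infty$-category $(\CC, \otimes, \one)$;

\item
a colimit-preserving symmetric monoidal functor $X \mapsto [X]$ from $G$-spaces to $\CC$;

\item
a map $\mu : [P] \to \one$ of commutative algebras.
\end{itemize}
These are homotopy invariance, the Mayer--Vietoris property, products, and a multiplicative class for line bundles. No push-forward or periodicity is assumed. Morphisms of tensor theories are colimit-preserving symmetric monoidal functors compatible with the data. An example is the $\infty$-category $\Mod_K$ of $K$-modules, with $[X] = K \otimes \Sigma^\infty_+ X$. In every tensor theory, $\LL_\Lambda$ defines a pairing
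\begin{equation} \label{eq:pairing}
[T_\Lambda] \otimes [\hat{T}_\Lambda] \longrightarrow [P] \overset{\mu}{\longrightarrow} \one.
\end{equation}
We call it \textit{perfect} if it exhibits the two objects as duals of each other.

\begin{thm} \label{thm:universal}
Let $G$ be finite. Then $\Mod_K$ is initial among the tensor theories in which the pairing \eqref{eq:pairing} is perfect for $\Lambda = \Z$ and $\Lambda = I_G$.
\end{thm}

Consequently, in any tensor theory with these two dualities, representation spheres are invertible, closed $G$-manifolds satisfy Atiyah duality, and equivariant Bott periodicity holds.

The hypothesis on $G$ in Theorem \ref{thm:main} is sharp, and the classification can be given without it. Call a closed subgroup $H \subset G$ \textit{unitary} if $\phi(H) = 1$. Call it \textit{cyclic} if the powers of some element are dense, and \textit{almost cyclic} if $H/[H^0, H^0]$ is cyclic, where $H^0$ is the identity component. For unitary $H$, the Bott class $\beta$ and the characters $\chi : H \to U(1)$ act on the homotopy groups of the geometric fixed points $\Phi^H M$. We say that $\Phi^H M$ is \textit{local} if $\beta$ and all $1 - \chi$ with $\chi \neq 1$ act bijectively.

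\begin{thm} \label{thm:criterion}
Let $G$ be any compact Lie group. A twisted theory $M$ is T-admissible if and only if $\Phi^H M$ is local for every unitary almost cyclic subgroup $H$, and is zero for every other closed subgroup. Every $K$-module is T-admissible. The converse holds if and only if $G^0$ is abelian.
\end{thm}

The implication from $K$-theory to T-duality is the expected one. It is known for torus bundles without group action \cite{BEM,BS,BRS,Bar1}, for Real circle bundles \cite{G}, for equivariant principal circle bundles \cite{DS}, for crystallographic actions \cite{GKT}, and in cases of $\KR$-theory \cite{Ros,Bar2}. We prove it here by a fixed point argument, as one half of the classification. The main new results are the converse and Theorem \ref{thm:universal}.

For the trivial group, the converse is essentially due to Lind, Sati and Westerland \cite{LSW}. It amounts to Snaith's theorem $KU \simeq \Sigma^\infty_+ \C P^\infty[\beta^{-1}]$ \cite{Sn}. Snaith's theorem was extended to abelian groups by Spitzweck and {\O}stv{\ae}r \cite{SO}, and to all compact Lie groups, including the Real case, by Schwede \cite{Sch2}. Schwede obtains $K$ from $R$ by inverting a class for each representation. Our results show that, for a finite group, two T-dualities already force all these classes to be invertible. For Theorem \ref{thm:universal}, the closest work is that of Campion \cite{Cam}, who obtains genuine $G$-spectra from naive ones by adjoining duals of all compact objects. We show that the dual of a single torus is enough (Proposition \ref{prop:spheres}).

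The key computation is short. For a finite unitary group $H$ and $\Lambda = I_H$, the fixed points of $T_\Lambda$ form the center $\Z/|H|$ of $SU(|H|)$, and those of $\hat{T}_\Lambda$ are the characters of $H$. On geometric fixed points, T-duality is the matrix $(\chi^k)$. If $H$ is not cyclic, two of its columns agree, which forces $\Phi^H M = 0$. If $H$ is cyclic, it is a Vandermonde matrix, whose invertibility is that of the elements $1 - \chi$. These are the conditions that distinguish $K$-theory.

\subsection{Background from string}

Witten \cite{W} proposed that D-brane charges on an orbifold lie in equivariant $K$-theory. In the same proposal, orientifolds lead to $\KR$, and orbifolds involving $(-1)^{F_L}$ lead to $K_\pm$. Compatibility with T-duality has served as a test of these prescriptions \cite{Hori}, and this test is the motivation of \cite{G}.

Our theorems show that the test determines the prescription. If charges take values in a twisted theory which is invariant under T-duality, then that theory is a module over the appropriate $K$-theory, in exactly one way. One cannot ask for the theory itself to be unique, since $K$-theory with coefficients and Borel $K$-theory (cf.\ \cite{BS2}) are T-admissible too.

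\subsection{Outline of the paper}

Section \ref{sec:twisted} reviews twisted theories and describes $K$-modules by their geometric fixed points. In Section \ref{sec:torus}, we compute the Fourier transform of dual tori on geometric fixed points. Section \ref{sec:T} treats general T-duality triples, proves Theorems \ref{thm:main} and \ref{thm:criterion}, and gives examples. Section \ref{sec:universal} proves Theorem \ref{thm:universal}.

\subsection{Convention}

Spaces with group action have the homotopy type of equivariant CW complexes, and subgroups are closed. We work in $\infty$-categories. We write $\Spc^G$ for $G$-spaces, $\Sp^G$ for genuine $G$-spectra, $\otimes$ for the smash product and $D$ for the dual. Commutative means $E_\infty$. The symbol $\Z_\phi$ stands for $\Z$ with $G$ acting through $\phi$, and $H^*_G$ for Borel cohomology. We put $H^\vee = \Hom(H, U(1)) \cong H^2(BH; \Z)$.

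Twisted groups, including those of $K$, are defined by parametrized spectra, as in \cite{ABG}. We make no use of operator-algebraic models.


\section{Twisted equivariant cohomology theory}
\label{sec:twisted}

This section recalls the tools we use, defines twisted groups, and gives a criterion for a twisted theory to be a $K$-module.

\subsection{Review of equivariant spectra}

We use the following standard facts \cite{LMS,MS}.

\begin{itemize}
\item[(F1)]
The geometric fixed point functors $\Phi^H : \Sp^G \to \Sp$ are symmetric monoidal, preserve colimits, and satisfy $\Phi^H \Sigma^\infty_+ X \simeq \Sigma^\infty_+ X^H$. A map is an equivalence if and only if every $\Phi^H$ carries it to an equivalence.

\item[(F2)]
A $G$-spectrum parametrized by a $G$-space $X$ has a fiber at each $x \in X$, which is a spectrum equivariant for the stabilizer of $x$. Equivalences are detected on fibers, and $G$-spectra parametrized by $G/H$ are the same as $H$-spectra. The pull-back $f^*$ has a left adjoint $f_!$ and a right adjoint $f_*$, both compatible with base change. For the map $Y \to \pt$ we write them as $Y_!$ and $Y_*$.

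\item[(F3)]
If $f$ is an equivariant bundle of closed manifolds with vertical tangent bundle $T_f$, then $f_* N \simeq f_!(S^{-T_f} \otimes N)$, naturally in $N$ and compatibly with base change. This is the fiberwise Atiyah duality of \cite[Chapters 18, 19]{MS}.
\end{itemize}

\subsection{Real line bundles}

Real line bundles are classified by Borel cohomology. More precisely,
$$
P \simeq \Map(EG, K(\Z_\phi, 2)).
$$
This follows from the equivalence $B_G L \simeq \Map(EG, BL)$ for compact Lie groups $L$ with abelian identity component \cite{Rez}, applied to $O(2)$ and $\Z/2$. Hence $\pi_i P^H = H^{2-i}(BH; \Z_\phi)$. If $H$ is unitary, then $P^H \simeq H^\vee \times \C P^\infty$ multiplicatively. The two factors record the character and the underlying line bundle. If $H$ is not unitary, the identity component of $P^H$ is $K(\Z/2, 1)$.

We put
$$
A_H = \Phi^H R = \Sigma^\infty_+ P^H.
$$
For unitary $H$ we have $\pi_0 A_H = \Z[H^\vee]$. A based map $\ell : S^d \to P^H$ defines a class $[\ell] \in \pi_d A_H$, by restriction to the reduced summand of $\Sigma^\infty_+ S^d$. In the same way, the tautological Real line bundle on $S^{\C} = \C P^1$ defines the Bott class $\beta : S^\C \to R$. For unitary $H$, the class $\Phi^H \beta \in \pi_2 A_H$ is the usual Bott class, and is again written $\beta$. An $A_H$-module $N$ is \textit{local} if $\beta$ and all $1 - \chi$ with $1 \neq \chi \in H^\vee$ act bijectively on $\pi_* N$.

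\begin{lem} \label{lem:nilpotent}
If $H$ is not unitary, then $[\ell] \in \pi_1 A_H$ is nilpotent for every based loop $\ell$ in $P^H$.
\end{lem}

\begin{proof}
A based map $S^1 \times S^1 \to K(\Z/2, 1)$ is determined up to homotopy by its restrictions to the two axes. Hence $\ell$ is multiplicative up to homotopy, and induces a ring homomorphism $\pi_* \Sigma^\infty_+ S^1 \to \pi_* A_H$. This carries the reduced fundamental class $x$ to $[\ell]$. The square $x^2$ lies in the reduced group $\pi_2 \Sigma^\infty S^1 = \{ 0, \eta x \}$, where $\eta$ is the Hopf map. Since $\eta^4 = 0$, we get $x^5 = 0$.
\end{proof}

\subsection{Definition of twisted groups}

Let $\BB = \Map(EG, K(\Z_\phi, 3))$, so that $\Omega \BB \simeq P$. A \textit{twist}, or gerbe, on $Y$ is a $G$-map $\tau : Y \to \BB$. An isomorphism of twists is a homotopy. Twists are classified by $H^3_G(Y; \Z_\phi)$, and the automorphisms of any twist by $H^2_G(Y; \Z_\phi)$.

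The homotopy fiber $\tilde{Y} = Y \times_\BB \pt$ of $\tau$ is a $G$-space over $Y$ with a fiberwise action of $P$. Its fiberwise suspension spectrum is a parametrized $R$-module $R_\tau$.

\begin{dfn}
For a twisted theory $M$, we put $M_\tau = R_\tau \otimes_R M$. For a real $G$-vector bundle $V$ on $Y$ and $n \in \Z$, we define
$$
M^{\tau - V + n}(Y) = \pi_{-n}^G\, Y_*(S^{-V} \otimes M_\tau).
$$
\end{dfn}

An automorphism of $\tau$ acts on $M_\tau$ as multiplication by the corresponding line bundle.

\begin{lem} \label{lem:fixed}
Let $Y$ be a closed $H$-manifold with a twist $\tau$, and put $N = \Phi^H M$.
\begin{itemize}
\item[(a)]
If $N = 0$, then $\Phi^H(Y_! M_\tau) = 0$.

\item[(b)]
Let $H$ be unitary. Then $\Phi^H(Y_! M_\tau)$ is a sum over the components $Z$ of $Y^H$. If the restriction of $\tau$ to a point of $Z$ is non-zero in $H^3(BH; \Z)$, then $Z$ contributes zero. Otherwise, $Z$ contributes the colimit of a local system of spectra on $Z$ with fiber $N$. A loop $\lambda$ acts on $\pi_* N$ by the character $\chi_\lambda \in H^\vee$ determined by
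$$
\lambda^* \tau = c_1(\chi_\lambda) \times [S^1] \in H^3_H(S^1; \Z).
$$
\end{itemize}
\end{lem}

\begin{proof}
We have $Y_! M_\tau = \Sigma^\infty_+ \tilde{Y} \otimes_R M$, so that $\Phi^H(Y_! M_\tau) = \Sigma^\infty_+ \tilde{Y}^H \otimes_{A_H} N$. This gives (a). The space $\tilde{Y}^H$ is the homotopy fiber of $Y^H \to \BB^H$, and $\pi_0 \BB^H = H^3(BH; \Z)$. It is thus empty over components of the first kind, and a principal $P^H$-bundle over the others. The monodromy of this bundle is the induced map $\pi_1 Z \to \pi_1 \BB^H = H^\vee$.
\end{proof}

\subsection{$K$-theory as a twisted theory}

There is a commutative ring $G$-spectrum $K$ representing Real equivariant $K$-theory, with a map of commutative rings $R \to K$ which sends a Real line bundle to its class. These are natural for homomorphisms of groups compatible with $\phi$. See \cite{Sch1}, which builds on Joachim's model \cite{J}. In particular, $\beta$ is a unit in $K$, by pull-back from Atiyah's periodicity theorem \cite{A}.

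The next proposition combines a classical computation with Snaith's theorem. It and its corollary are closely related to Schwede's localization theorem \cite{Sch2}, and are not claimed as new. We include proofs for the form we need.

\begin{prop} \label{prop:K}
If $H$ is unitary and cyclic, then $A_H \to \Phi^H K$ is the localization inverting $\beta$ and all $1 - \chi$ with $\chi \neq 1$. For every other $H$, we have $\Phi^H K = 0$.
\end{prop}

\begin{proof}
If $H$ is not unitary, then $\Phi^H \beta$ is the class of a based loop. It is nilpotent by Lemma \ref{lem:nilpotent} and a unit in $\Phi^H K$. Hence $\Phi^H K = 0$.

Let $H$ be unitary. The spectrum $\Phi^H K$ is the colimit of $(S^W \otimes K)^H$ over complex representations $W$ with $W^H = 0$. By the Thom isomorphism, $\pi_* \Phi^H K$ is obtained from $\Rep(H)[\beta^{\pm 1}]$ by inverting the Euler classes of these $W$. Up to a unit, such a class has the character $h \mapsto \det(1 - h|_W)$.

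Suppose that $H$ is not cyclic. There are finitely many cyclic subgroups whose conjugates cover $H$, namely the Cartan subgroups \cite[\S 1]{Seg}. Each is proper, and so fixes a non-zero vector in some non-trivial irreducible representation, by the Peter--Weyl theorem. The sum $W$ of these representations has $W^H = 0$ and vanishing Euler class. Hence $\Phi^H K = 0$.

If $H$ is cyclic, then $\Rep(H) = \Z[H^\vee]$, and the Euler classes are products of the elements $1 - \chi$, up to units. By Snaith's theorem \cite{Sn}, we also have $\pi_* A_H[\beta^{-1}] = \Z[H^\vee][\beta^{\pm 1}]$. The map to $\Phi^H K$ preserves $\beta$ and each $\chi$, which proves the assertion.
\end{proof}

\begin{cor} \label{cor:K}
The forgetful functor $\Mod_K \to \Mod_R$ is fully faithful. Its image consists of those $M$ for which $\Phi^H M$ is local for unitary cyclic $H$, and is zero for all other $H$.
\end{cor}

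\begin{proof}
By (F1) and Proposition \ref{prop:K}, the stated condition holds if and only if $M \to K \otimes_R M$ is an equivalence. It holds for $M = K$, so $K$ is an idempotent $R$-algebra. The corollary now follows from \cite[Proposition 4.8.2.10]{HA}.
\end{proof}


\section{Computation on the torus}
\label{sec:torus}

We compute the Fourier transform of a pair of dual tori on geometric fixed points. Throughout, $H \subset G$ is a subgroup, $M$ a twisted theory, and $N = \Phi^H M$.

\subsection{General case}

Let $\Lambda$ be a lattice with $H$-action. The Poincar\'e bundle is
$$
\LL_\Lambda = ((\Lambda \otimes \R) \times \hat{T}_\Lambda \times \C)/\sim,
\qquad (x + \lambda, y, z) \sim (x, y, y(\lambda) z).
$$
The diagonal action makes it a Real line bundle on $T_\Lambda \times \hat{T}_\Lambda$, trivial on the two axes. If $H$ is unitary, it acts on the fiber over a fixed point $([x], y)$ by the character
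\begin{equation} \label{eq:character}
h \longmapsto y(hx - x).
\end{equation}
The classifying map $T_\Lambda \times \hat{T}_\Lambda \to P$ gives a pairing of $R$-modules. Its adjoint is the \textit{Fourier transform}
$$
F_\Lambda : \ R \otimes \Sigma^\infty_+ T_\Lambda \longrightarrow R \otimes D\Sigma^\infty_+ \hat{T}_\Lambda.
$$
By (F1), the map $\Phi^H F_\Lambda$ is constructed in the same way from $T_\Lambda^H \times \hat{T}_\Lambda^H \to P^H$. We abbreviate
$$
F_\Lambda^N = \Phi^H(F_\Lambda \otimes_R M) = \Phi^H F_\Lambda \otimes_{A_H} N.
$$

\begin{lem} \label{lem:retract}
Let $\Lambda'$ be an $H$-equivariant direct summand of $\Lambda$. If $F_\Lambda^N$ is an equivalence, then so is $F_{\Lambda'}^N$.
\end{lem}

\begin{proof}
An equivariant map $f : \Lambda_1 \to \Lambda_2$ induces $f : T_{\Lambda_1} \to T_{\Lambda_2}$ and $\hat{f} : \hat{T}_{\Lambda_2} \to \hat{T}_{\Lambda_1}$, and $(f \times 1)^* \LL_{\Lambda_2} \cong (1 \times \hat{f})^* \LL_{\Lambda_1}$. Thus $F_\Lambda$ is natural in $\Lambda$ up to homotopy, and $F_{\Lambda'}$ is a retract of $F_\Lambda$.
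\end{proof}

\subsection{The circle}

Consider a map $S^1 \times S^1 \to \C P^\infty$ of degree $d$. It factors through $S^1 \wedge S^1$. Under the splitting $\Sigma^\infty_+ S^1 \simeq S^0 \oplus S^1$, the pairing it defines therefore has the matrix
\begin{equation} \label{eq:circle}
\begin{pmatrix} 1 & 0 \\ 0 & \pm d \beta \end{pmatrix}.
\end{equation}

\begin{lem} \label{lem:circle}
If $H$ is unitary, $F_\Z^N$ is an equivalence if and only if $\beta$ acts bijectively on $\pi_* N$. If $H$ is not unitary, $F_\Z^N$ is an equivalence if and only if $N = 0$.
\end{lem}

\begin{proof}
In the unitary case, $H$ acts trivially on both circles and on $\LL_\Z$, so we can apply \eqref{eq:circle} with $d = 1$. Otherwise $T_\Z^H = S^1$ and $\hat{T}_\Z^H = \{ \pm 1 \}$. The map to $P^H$ is constant on $S^1 \times \{ 1 \}$ and is a based loop $\ell$ on $S^1 \times \{ -1 \}$. Hence $F_\Z^N : N \oplus \Sigma N \to N \oplus N$ is triangular, with diagonal entries $1$ and $[\ell]$. The second entry is nilpotent by Lemma \ref{lem:nilpotent}.
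\end{proof}

\subsection{The maximal torus of the special unitary group}

\begin{lem} \label{lem:root}
Let $H$ be unitary and $\Gamma = \pi_0 H$. Suppose that $F_{I_\Gamma}^N$ is an equivalence.
\begin{itemize}
\item[(a)]
If $\Gamma$ is not cyclic, then $N = 0$.

\item[(b)]
If $\Gamma$ is cyclic, then $1 - \chi$ acts bijectively on $\pi_* N$ for every $1 \neq \chi \in \Gamma^\vee$.
\end{itemize}
\end{lem}

\begin{proof}
Put $m = |\Gamma|$ and $I = I_\Gamma$. The torus $T_I$ consists of the functions $\Gamma \to \R/\Z$ with sum zero, and its fixed points are the constant ones. They are represented by
$$
x_k = k \Big( 1 - \frac{1}{m} \sum_{h \in \Gamma} h \Big) \in I \otimes \R,
\qquad k \in \Z/m,
$$
and $h x_k - x_k = k(h - 1)$. The fixed points of $\hat{T}_I$ are the characters of $I/I^2$. This group is the abelianization of $\Gamma$, through $h - 1 \mapsto h$. So $\hat{T}_I^H = \Gamma^\vee$. By \eqref{eq:character}, the map $F_I^N$ acts on homotopy groups by the matrix
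$$
(\chi^k)_{\chi \in \Gamma^\vee,\ k \in \Z/m} : \ (\pi_* N)^{\Z/m} \longrightarrow (\pi_* N)^{\Gamma^\vee}.
$$

If $\Gamma$ is not cyclic, the exponent $e$ of $\Gamma^\vee$ satisfies $0 < e < m$. The columns $k = 0$ and $k = e$ are then equal, and injectivity forces $\pi_* N = 0$.

Let $\Gamma$ be cyclic, $t$ a generator of $\Gamma^\vee$, and $0 < j < m$. The columns $k = 0$ and $k = j$ are congruent modulo $1 - t^j$. So injectivity of the matrix implies that of $1 - t^j$ on $\pi_* N$. The rows $\chi = 1$ and $\chi = t^j$ are also congruent modulo $1 - t^j$. So surjectivity of the matrix implies $\pi_* N/(1 - t^j) \pi_* N = 0$.
\end{proof}

\subsection{Cyclic actions}

\begin{lem} \label{lem:cyclic}
Let $H$ be unitary with $\pi_0 H$ cyclic, and let $N$ be local. Then $F_\Lambda^N$ is an equivalence for every $\Lambda$.
\end{lem}

\begin{proof}
Let $g$ generate $\pi_0 H$, of order $n$, and let $t \in H^\vee$ be the character of $\pi_0 H$ with $t(g) = \zeta = e^{2\pi i/n}$. Inverting $1 - t^j$ for $0 < j < n$ turns $\Z[t]/(t^n - 1)$ into $\Z[\zeta, 1/n]$, with $t$ going to $\zeta$. So $\pi_* N$ is a module over $\Z[\zeta, 1/n][\beta^{\pm 1}]$.

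We first treat the components of the fixed point sets. The torsion subgroup of $\Lambda/(g - 1)\Lambda$ is
$$
Q = \big( \Lambda \cap (g - 1)(\Lambda \otimes \R) \big)/(g - 1)\Lambda.
$$
It is killed by $n$, since $1 + g + \cdots + g^{n-1}$ acts on it both as $0$ and as $n$. The map $[x] \mapsto gx - x$ identifies $\pi_0(T_\Lambda^H)$ with $Q$. Since $\hat{T}_\Lambda^H = \Hom(\Lambda/(g-1)\Lambda, U(1))$, we also have $\pi_0(\hat{T}_\Lambda^H) = Q^\vee$. By \eqref{eq:character}, the characters attached to pairs of components form the character table of $Q$, viewed as a matrix over $\Z[\zeta, 1/n]$. It is invertible by the orthogonality relations, because $|Q|$ divides a power of $n$.

The identity components of $T_\Lambda^H$ and $\hat{T}_\Lambda^H$ have the lattices $\Lambda^g$ and $\Hom(\Lambda, \Z)^g$. Averaging over $\pi_0 H$ shows that the pairing between these is perfect after inverting $n$. Choose bases in which it is diagonal. Its entries $d_1, \ldots, d_r$ are then units in $\Z[1/n]$.

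Identify the other components with the identity components by translations. These do not change the first Chern class of $\LL_\Lambda$. Hence $T_\Lambda^H \times \hat{T}_\Lambda^H \to H^\vee \times \C P^\infty$ is homotopic to the product of the pairing on components and $r$ maps $S^1 \times S^1 \to \C P^\infty$ of degrees $d_i$. Thus $F_\Lambda^N$ is the tensor product of the character table of $Q$ with the matrices \eqref{eq:circle} for $d = d_i$. Each factor acts invertibly.
\end{proof}


\section{Topological T-duality and $K$-modules}
\label{sec:T}

We now pass from linear tori to arbitrary T-dual torus bundles, and prove Theorems \ref{thm:main} and \ref{thm:criterion}.

\subsection{The notion of triples}

An \textit{affine torus bundle} on a $G$-space $X$ is a $G$-equivariant fiber bundle with fiber $\R^r/\Z^r$ and structure group $(\R^r/\Z^r) \rtimes GL(r, \Z)$. Its vertical tangent bundle is the pull-back of a $G$-vector bundle on $X$. Equivariant circle bundles and Real circle bundles are examples with $r = 1$. The following is the equivariant form of the definition in \cite{BRS,Bar1}.

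\begin{dfn} \label{dfn:triple}
A \textit{triple} on $X$ consists of:
\begin{itemize}
\item
affine torus bundles $q : E \to X$ and $\hat{q} : \hat{E} \to X$;

\item
twists $\tau$ on $E$ and $\hat{\tau}$ on $\hat{E}$;

\item
an isomorphism $u : p^* \tau \cong \hat{p}^* \hat{\tau}$, where $p$ and $\hat{p}$ are the projections from $E \times_X \hat{E}$ to $E$ and $\hat{E}$.
\end{itemize}
For each $x \in X$ we impose two conditions, forgetting the group action. First, $\tau$ and $\hat{\tau}$ are trivial on the fibers $E_x$ and $\hat{E}_x$. After choosing trivializations, $u$ becomes a class in $H^2(E_x \times \hat{E}_x; \Z)$. Second, the component of this class in $H^1(E_x) \otimes H^1(\hat{E}_x)$ is a perfect pairing of $H_1(E_x)$ with $H_1(\hat{E}_x)$.
\end{dfn}

This pairing does not depend on the trivializations. It is therefore invariant under any unitary subgroup fixing $x$. The \textit{product triple} of a lattice $\Lambda$ consists of $X \times T_\Lambda$ and $X \times \hat{T}_\Lambda$, trivial twists, and $u = \LL_\Lambda$.

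\subsection{The T-duality transformation}

Given a triple and a twisted theory, base change and $u$ provide a map
$$
\hat{q}^* q_! M_\tau \simeq \hat{p}_! p^* M_\tau \simeq \hat{p}_! \hat{p}^* M_{\hat{\tau}} \longrightarrow M_{\hat{\tau}}.
$$
Its adjoint is a map of spectra parametrized by $X$,
$$
F : \ q_! M_\tau \longrightarrow \hat{q}_* M_{\hat{\tau}}.
$$
Let $V \to X$ be the vector bundle which pulls back to the vertical tangent bundle of $E$. By (F3), we have $q_* M_\tau \simeq S^{-V} \otimes q_! M_\tau$. So $S^{-V} \otimes F$ induces
$$
\TT : \ M^{\tau + n}(E) \longrightarrow M^{\hat{\tau} - V + n}(\hat{E}).
$$
The push-forward along $\hat{p}$ is by definition the duality (F3) followed by the counit $\hat{p}_! \hat{p}^* \to 1$. Thus $\TT$ is the usual composition of the pull-back along $p$, the isomorphism $u$, and the push-forward along $\hat{p}$. The interpretation through Atiyah duality is due to Westerland \cite{Wes}. We call $M$ \textit{T-admissible} if $\TT$ is bijective for all triples on all $G$-spaces $X$ and all $n$.

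\begin{lem} \label{lem:reduction}
A twisted theory $M$ is T-admissible if and only if $\Phi^H F$ is an equivalence for every subgroup $H$ and every $H$-equivariant triple on a point. Similarly, $\TT$ is bijective for all product triples of a $G$-lattice $\Lambda$ if and only if $F_\Lambda \otimes_R M$ is an equivalence.
\end{lem}

\begin{proof}
If the condition on $\Phi^H F$ holds, then for any triple on any $X$ the map $F$ is an equivalence, by (F1) and (F2). Hence $\TT$ is bijective. Conversely, an $H$-equivariant triple on a point induces a triple on $G/H'$ for every $H' \subset H$. Its transformation $\TT$ is $\pi_*^{H'}(S^{-V} \otimes F)$. If all these are bijective, then $F$ is an equivalence of $H$-spectra. For a product triple, the fibers of $F$ are restrictions of $F_\Lambda \otimes_R M$, and the same argument applies.
\end{proof}

Over a point, the tangent bundle of $\hat{E}$ is the product of $\hat{E}$ with a representation. By (F3), the target of $\Phi^H F$ is then a shift of $\Phi^H(\hat{E}_! M_{\hat{\tau}})$. So Lemma \ref{lem:fixed} describes both the source and the target.

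\subsection{Triples on a point}

In this subsection $H$ is unitary, triples are $H$-equivariant triples on a point, and $N = \Phi^H M$. We put $\Lambda = H_1(E)$, and identify $H_1(\hat{E})$ with $H^1(E) = \Hom(\Lambda, \Z)$ by the pairing of the triple.

\begin{lem} \label{lem:both}
Suppose that $E^H$ and $\hat{E}^H$ are non-empty. Then there is $\alpha \in H^3(BH; \Z)$ such that $F$ is equivalent to $F_\Lambda \otimes_R M_\alpha$.
\end{lem}

\begin{proof}
Taking fixed points as origins, we have $E = T_\Lambda$ and $\hat{E} = \hat{T}_\Lambda$. Let $\alpha$ be the restriction of $\hat{\tau}$ to the origin. The restrictions of $u$ to the two axes identify $\tau$ and $\hat{\tau}$ with the pull-backs of $\alpha$. With these identifications, $u$ is an automorphism of $\alpha$ which is trivial on both axes. It is therefore given by a class in $\tilde{H}^2_H(E \wedge \hat{E}; \Z)$.

The reduced cohomology of $E \wedge \hat{E}$ vanishes below degree $2$. By the Serre spectral sequence, this group is $(H^1(E) \otimes H^1(\hat{E}))^H$. So the class is determined by the pairing of the triple, and equals that of $\LL_\Lambda$.
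\end{proof}

\begin{lem} \label{lem:empty}
Let $H$ be almost cyclic and $N$ local. If $E^H$ is empty, then $\Phi^H(\hat{E}_! M_{\hat{\tau}}) = 0$.
\end{lem}

\begin{proof}
We first find an invariant class $\lambda \in H^1(E)$ which does not lift to $H^1_H(E)$. The group $H^0$ acts on $E$ by translations, so $H$ acts through its cyclic quotient $H/[H^0, H^0]$. Let $g$ be a topological generator of this quotient, and $c$ its linear part, acting on $T = T_\Lambda$. Then $g$ acts on $E/(c - 1)T$ as the translation by some $v \in T/(c - 1)T$.

If $v = 0$, then for $x \in E$ we can write $gx - x = (c - 1)w$ with $w \in T$. The point $x - w$ is then fixed, contrary to the assumption. Hence some character of $T/(c - 1)T$ is non-trivial on $v$. It gives an affine map $f : E \to U(1)$ with $f(hx) = \chi(h) f(x)$ for a character $\chi \neq 1$. Let $\lambda$ be the pull-back of the generator of $H^1(U(1))$. By naturality, the Serre spectral sequence for $H^*_H(E)$ has $d_2 \lambda = \pm c_1(\chi) \neq 0$. So $\lambda$ does not lift.

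Let $Z$ be a component of $\hat{E}^H$, and $z \in Z$. By Lemma \ref{lem:fixed}, we may assume that $\hat{\tau}$ is trivial at $z$. Restricting $u$ to $E \times \{ z \}$ shows that $\tau$ is trivial. The space $Z$ is a torus with $\pi_1 Z = H_1(\hat{E})^H = H^1(E)^H$, so we can regard $\lambda$ as a loop in $Z$.

We claim that $\chi_\lambda \neq 1$. Otherwise $\lambda^* \hat{\tau}$ is trivial, and the pull-back of $u$ to $E \times S^1$ defines a class in
$$
H^2_H(E \times S^1) = H^2_H(E) \oplus H^1_H(E) \times [S^1].
$$
By the definition of the pairing, its second component is a lift of $\pm \lambda$. This is a contradiction.

Now $\pi_1 Z$ is abelian, so the action of $\lambda$ on the coefficients induces the identity of the homology $H_*(Z; \pi_* N)$ with local coefficients. Thus $1 - \chi_\lambda$ acts on this homology both as zero and bijectively, and the homology vanishes. By the Atiyah--Hirzebruch spectral sequence, $Z$ contributes zero.
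\end{proof}

For the converse direction, we need duals of tori which have no fixed points.

\begin{lem} \label{lem:canonical}
Let $E$ be a torus with an affine $H$-action. There is a triple in which $\tau$ is trivial, $\hat{E} = \hat{T}_\Lambda$, and $\hat{\tau}$ is trivial at the origin.
\end{lem}

\begin{proof}
Twists and their isomorphisms depend only on Borel constructions, so we work with Borel $H$-spaces. Let $J$ be a topological abelian group of type $K(\Z, 2)$, and $Y$ the identity component of $\Map(E, J)$. The inclusion $J \to Y$ of constant maps is an isomorphism on $\pi_2$. Hence the homotopy quotient $Y/J$ has type $K(H^1(E), 1)$. Its base point is fixed by $H$. A based action on such a space is determined by the action on $\pi_1$, so $Y/J \simeq \hat{T}_\Lambda$ as based Borel $H$-spaces.

The principal $J$-bundle $Y \to Y/J$ defines a twist $\hat{\tau}$. It is trivial at the origin, because $0 \in Y$ is fixed. The evaluation map $E \times Y \to J$ is $H$-invariant and $J$-equivariant. It thus trivializes the pull-back of $\hat{\tau}$ to $E \times \hat{T}_\Lambda$, which gives $u$.

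Forgetting the action, evaluation at one point of $E$ trivializes $\hat{\tau}$ and identifies $Y/J$ with a space of based maps. The class of $u$ is then the evaluation of based maps. Its mixed component is the tautological pairing of $H_1(E)$ with $H^1(E)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:criterion}}

We separate the two implications.

\begin{prop} \label{prop:sufficient}
Suppose that $\Phi^H M$ is local for unitary almost cyclic $H$, and is zero for all other $H$. Then $M$ is T-admissible.
\end{prop}

\begin{proof}
By Lemma \ref{lem:reduction}, we consider an $H$-equivariant triple on a point. If $\Phi^H M = 0$, then the source and the target of $\Phi^H F$ vanish by Lemma \ref{lem:fixed} (a). So let $H$ be unitary and almost cyclic. In particular, $\pi_0 H$ is cyclic.

Suppose that both tori have fixed points. The module $\Phi^H M_\alpha = \Phi^H R_\alpha \otimes_{A_H} \Phi^H M$ is local, and Lemmas \ref{lem:both} and \ref{lem:cyclic} show that $\Phi^H F$ is an equivalence. If $E^H$ is empty, the source of $\Phi^H F$ vanishes, and so does the target by Lemma \ref{lem:empty}. If $\hat{E}^H$ is empty, we argue in the same way with the two tori exchanged.
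\end{proof}

\begin{prop} \label{prop:necessary}
If $M$ is T-admissible, then $N = \Phi^H M$ is local for every unitary $H$, and is zero unless $H$ is unitary and almost cyclic.
\end{prop}

\begin{proof}
By Lemma \ref{lem:reduction}, $\Phi^H F$ is an equivalence for every $H$-equivariant triple on a point. Lemma \ref{lem:circle} shows that $N = 0$ if $H$ is not unitary. From now on $H$ is unitary, and the same lemma shows that $\beta$ acts bijectively.

Given a character $\chi \neq 1$, let $H$ act on $E = U(1)$ by multiplication by $\chi$, and take the triple of Lemma \ref{lem:canonical}. Then $E^H$ is empty, and $\hat{E}$ is a circle with the trivial action. We have $\hat{\tau} = c_1(\chi') \times [S^1]$ for some $\chi' \in H^\vee$. The source of $\Phi^H F$ is zero, hence so is the target. By Lemma \ref{lem:fixed}, this says that $1 - \chi'$ acts bijectively on $\pi_* N$. Since $\hat{\tau}$ becomes trivial on $E \times \hat{E}$, the class $c_1(\chi')$ vanishes in $H^2_H(E)$. By the Gysin sequence, $\chi'$ is a power of $\chi$. Then $1 - \chi$ divides $1 - \chi'$, and also acts bijectively. Thus $N$ is local.

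Suppose that $H$ is not almost cyclic. If $\pi_0 H$ is not cyclic, then $N = 0$ by Lemma \ref{lem:root} (a). Otherwise, put $\bar{H} = H/[H^0, H^0]$. Let $S$ be its identity component, which is a torus, and let $g \in \bar{H}$ generate $\pi_0 \bar{H}$. Write $c$ for the conjugation by $g$ on $S$. If $c$ were the identity, $\bar{H}$ would be the product of a torus and a finite cyclic group, and so would be cyclic. Therefore
$$
T = \{ s\, c(s)^{-1} \mid s \in S \}
$$
is a torus of positive dimension.

The conjugacy class of $g$ in $\bar{H}$ is $E = Tg$. Under conjugation, $S$ acts on $E$ by translations and $g$ acts by $tg \mapsto c(t)g$. So the action of $H$ is affine and transitive, and $E^H$ is empty. As $c$ has finite order, it fixes no non-zero vector in $\mathrm{Lie}(T) = (c - 1)\mathrm{Lie}(S)$. Hence, for the triple of Lemma \ref{lem:canonical}, the set $\hat{E}^H$ is finite. It contains the origin, where $\hat{\tau}$ is trivial. So the target of $\Phi^H F$ contains $N$ as a summand, while the source is zero. We conclude $N = 0$.
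\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:criterion}]
The criterion is given by Propositions \ref{prop:sufficient} and \ref{prop:necessary}. Cyclic groups are almost cyclic, and the zero module is local. So every $K$-module is T-admissible, by Corollary \ref{cor:K}. If $G^0$ is abelian, then so is $H^0$ for every subgroup $H$. Almost cyclic subgroups are then cyclic, and the criterion agrees with that of Corollary \ref{cor:K}.

Suppose that $G' = [G^0, G^0]$ is non-trivial. It is a connected semisimple normal subgroup. Thus it is unitary and almost cyclic, is not cyclic, and has no non-trivial character. Let $\mathcal{F}$ be the family of subgroups not containing $G'$, and $\tilde{E}\mathcal{F}$ the cofiber of $E\mathcal{F}_+ \to S^0$. We put
$$
M = R[\beta^{-1}] \otimes \Sigma^\infty_+(G/G') \otimes \Sigma^\infty \tilde{E}\mathcal{F}.
$$
Then $\Phi^H M = 0$ for $H \neq G'$, and $\Phi^{G'} M \simeq KU \otimes \Sigma^\infty_+(G/G')$ is local and non-zero. So $M$ is T-admissible, but is not a $K$-module.
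\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

\begin{proof}[The proof of Theorem \ref{thm:main}]
The equivalence of (a) and (b) is part of Theorem \ref{thm:criterion}, and the uniqueness is in Corollary \ref{cor:K}. Let $G$ be finite. As (c) is a special case of (a), it remains to deduce (b) from (c).

By Lemma \ref{lem:reduction}, condition (c) says that $F_\Z \otimes_R M$ and $F_{I_G} \otimes_R M$ are equivalences. Let $H$ be a subgroup and $N = \Phi^H M$. By Lemma \ref{lem:circle}, $N = 0$ if $H$ is not unitary, and $\beta$ acts bijectively if $H$ is unitary.

Let $H$ be unitary. Choose representatives $g_i$ of the cosets $H \backslash G$, one of them equal to $1$. The map $h g_i \mapsto h$ defines an $H$-equivariant retraction $\Z[G] \to \Z[H]$ which preserves the augmentation. So $I_H$ is a direct summand of $I_G$, and $F_{I_H}^N$ is an equivalence by Lemma \ref{lem:retract}. By Lemma \ref{lem:root}, $N$ is zero if $H$ is not cyclic, and is local if $H$ is cyclic. Now Corollary \ref{cor:K} gives (b).
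\end{proof}

\subsection{Example}

Let $G = \Z/2$, with $\phi$ trivial. Then $I_G$ is the sign lattice, and its two tori are circles with a reflection. Its product triple is the T-duality for the trivial Real circle bundle in \cite{G}. Here $V$ is the sign representation, which accounts for the exchange of $K_{\Z/2}$ and $K_\pm$. Each circle has two fixed points. With $t$ the sign character, the Fourier transform acts on geometric fixed points by
$$
\begin{pmatrix} 1 & 1 \\ 1 & t \end{pmatrix}.
$$
By Theorem \ref{thm:main}, the $K_{\Z/2}$-modules are exactly the twisted theories satisfying this duality together with the duality for the circle with trivial action.

Next let $G = \Z/2$, with $\phi$ non-trivial. Then $T_\Z$ has the trivial action and $\hat{T}_\Z$ has the reflection. This is the basic case of the duality between equivariant and Real circle bundles proposed at the end of \cite{G}. By Lemma \ref{lem:circle} and Corollary \ref{cor:K}, this one duality characterizes $\KR$-modules.

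Finally, circle bundles do not suffice for general finite groups. Let $G$ be the alternating group $A_5$, let $\PP$ be the family of its proper subgroups, and put $M = R[\beta^{-1}] \otimes \Sigma^\infty \tilde{E}\PP$. Then $\Phi^H M = 0$ for $H \neq G$, and $\Phi^G M \simeq KU$. Since $G$ is perfect, every affine action of $G$ on a circle is trivial. Lemmas \ref{lem:both} and \ref{lem:circle} therefore show that $\TT$ is bijective for all triples of rank one. But $M$ is not a $K$-module, so $\TT$ fails to be bijective for some product triple of $I_G$.


\section{The universal property}
\label{sec:universal}

In this section $G$ is finite. We first show that the dualizability of one torus makes all representation spheres invertible, and then prove Theorem \ref{thm:universal}.

\subsection{Representation spheres}

Let $\CC$ and $X \mapsto [X]$ be as in the definition of a tensor theory. The map $\mu$ is not needed here. For a based $G$-space $Y$, let $\langle Y \rangle$ be the cofiber of $[\pt] \to [Y]$. We use the universal property of genuine spectra \cite[Appendix C]{GM}: if $\langle S^W \rangle$ is invertible for every real representation $W$, then $[-]$ extends to a colimit-preserving symmetric monoidal functor $\Sp^G \to \CC$, uniquely up to a contractible choice.

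Let $\PP$ be the family of proper subgroups of $G$. We call a lattice $\Lambda$ \textit{separating} if $\mathrm{rank}\, \Lambda^{H'} > \mathrm{rank}\, \Lambda^H$ whenever $H' \subsetneq H \subset G$. This property passes to subgroups of $G$. The lattice $I_G$ is separating, since $I_G^H$ has rank $[G : H] - 1$.

\begin{lem} \label{lem:ideal}
Let $\Lambda$ be separating and $Y = T_\Lambda/T_\Lambda^G$. The thick ideal of $\Sp^G$ generated by $\Sigma^\infty Y$ contains $\Sigma^\infty_+ G/H$ for every $H \in \PP$.
\end{lem}

\begin{proof}
For $H \in \PP$, the manifold $T_\Lambda^H$ is closed and parallelizable, of dimension $d > \dim T_\Lambda^G$. Its stable fundamental class, followed by the collapse onto a disk disjoint from $T_\Lambda^G$, shows that $S^d$ is a retract of $\Phi^H \Sigma^\infty Y$.

Finite localization \cite[Theorem 3.3.3]{HPS} gives a cofiber sequence $C \to S^0 \to L$, such that $C$ lies in the localizing ideal generated by $\Sigma^\infty Y$ and $\Sigma^\infty Y \otimes L = 0$. By the first paragraph, $\Phi^H L = 0$ for all $H \in \PP$. Hence $\Sigma^\infty_+ G/H \otimes L = 0$, and $\Sigma^\infty_+ G/H$ lies in this localizing ideal. Being compact, it lies in the thick ideal \cite[Theorem 2.1.3]{HPS}.
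\end{proof}

\begin{prop} \label{prop:spheres}
Suppose that $[T_\Lambda]$ is dualizable in $\CC$ for some separating lattice $\Lambda$. Then $\langle S^W \rangle$ is invertible for every real representation $W$ of $G$.
\end{prop}

\begin{proof}
We use induction on $|G|$. As $\CC$ is stable, spheres with trivial action are invertible. This settles the case $G = 1$, and reduces the general case to $W^G = 0$.

Since $E\PP \times E\PP \simeq E\PP$, the functor $[E\PP] \otimes -$ is a colocalization of $\CC$. Call an object $Z$
\begin{itemize}
\item
\textit{torsion} if $[E\PP] \otimes Z \to Z$ is an equivalence;

\item
\textit{geometric} if $[E\PP] \otimes Z = 0$;

\item
\textit{complete} if the mapping spectrum $\Hom(Z', Z)$ vanishes for every geometric $Z'$.
\end{itemize}
Every object is an extension of a geometric object by a torsion object. The tensor product of a torsion object and a geometric object is zero. The torsion objects form a presentably symmetric monoidal $\infty$-category $\CC_\PP$, with the tensor product of $\CC$ and the unit $[E\PP]$.

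\smallskip

\textit{Step 1: every representation sphere acts invertibly on $\CC_\PP$.}
For a $G$-space $X$, form the relative tensor product of presentable $\infty$-categories
$$
\CC_X = \CC \otimes_{\Spc^G} \Spc^G_{/X}.
$$
It is stable and receives a symmetric monoidal functor from $\CC$. By descent in the presheaf $\infty$-category $\Spc^G$, the assignment $X \mapsto \CC_X$ carries colimits of $G$-spaces to colimits of $\CC$-modules. For the subterminal object $E\PP$, we have $\CC_{E\PP} \simeq \CC_\PP$.

As $\Spc^G_{/(G/H)} \simeq \Spc^H$, the category $\CC_{G/H}$ satisfies the hypothesis of the proposition for the group $H$. By induction, every $\langle S^W \rangle$ acts invertibly on $\CC_{G/H}$ for $H \in \PP$. Since $E\PP$ is a colimit of such orbits, it also acts invertibly on $\CC_\PP$.

We thus obtain a colimit-preserving symmetric monoidal functor $\Psi : \Sp^G \to \CC_\PP$ with $\Psi(\Sigma^\infty_+ X) = [E\PP] \otimes [X]$.

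\smallskip

\textit{Step 2: $[G/H] \otimes U$ is complete for all $H \in \PP$ and $U \in \CC$.}
Let $Y = T_\Lambda/T_\Lambda^G$. The object $[T_\Lambda^G]$ is built from finitely many copies of $\one$, so $\langle Y \rangle$ is dualizable. It is also torsion, since $Y^G$ is a point. For geometric $Z$, we therefore have $\langle Y \rangle \otimes Z = 0$. Since $D\langle Y \rangle$ is a retract of $D\langle Y \rangle \otimes \langle Y \rangle \otimes D\langle Y \rangle$, we also have $D\langle Y \rangle \otimes Z = 0$. Hence
$$
\Hom(Z, \langle Y \rangle \otimes U) \simeq \Hom(D\langle Y \rangle \otimes Z, U) = 0.
$$
Now consider those $B \in \Sp^G$ for which $\Psi(B) \otimes U$ is complete for every $U \in \CC$. They form a thick ideal, and we have just seen that it contains $\Sigma^\infty Y$. By Lemma \ref{lem:ideal}, it contains $\Sigma^\infty_+ G/H$ for $H \in \PP$. As $\Psi(\Sigma^\infty_+ G/H) = [G/H]$, the claim follows.

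\smallskip

\textit{Step 3: the functor $s = \langle S^W \rangle \otimes -$ is an equivalence.}
There is a natural cofiber sequence
$$
[S(W)] \otimes U \longrightarrow U \overset{a}{\longrightarrow} sU.
$$
Since $W^G = 0$, the unit sphere $S(W)$ is a finite complex with proper isotropy groups. So the first term is complete by Step 2, and vanishes if $U$ is geometric.

We show that $\Hom(Z, U) \to \Hom(sZ, sU)$ is an equivalence for all $Z$ and $U$. It is enough to treat torsion and geometric $Z$. If $Z$ is torsion, we can replace $U$ by $[E\PP] \otimes U$ and apply Step 1. If $Z$ is geometric, then $a : Z \to sZ$ is an equivalence. By the naturality of $a$, the map in question is then identified with $a_* : \Hom(Z, U) \to \Hom(Z, sU)$. Its fiber $\Hom(Z, [S(W)] \otimes U)$ vanishes.

Thus $s$ is fully faithful, and its image is closed under extensions. The image contains the torsion objects by Step 1, and contains the geometric objects because $a$ is an equivalence on them. So $s$ is an equivalence, which means that $\langle S^W \rangle$ is invertible.
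\end{proof}

\subsection{The proof of Theorem \ref{thm:universal}}

\begin{proof}[The proof of Theorem \ref{thm:universal}]
By Theorem \ref{thm:main} and Lemma \ref{lem:reduction}, each $F_\Lambda \otimes_R K$ is an equivalence. So the pairings \eqref{eq:pairing} are perfect in $\Mod_K$.

Let $(\CC, [-], \mu)$ be a tensor theory in which they are perfect for $\Z$ and $I_G$. Then $[T_{I_G}]$ is dualizable. By Proposition \ref{prop:spheres}, the functor $[-]$ extends uniquely to $\Sp^G \to \CC$. This extension sends $R$ to $[P]$. By the universal property of module categories \cite[\S 4.8.5]{HA}, the map $\mu$ determines a further extension
$$
\Theta : \ \Mod_R \longrightarrow \CC,
$$
and the space of morphisms of tensor theories $\Mod_R \to \CC$ is contractible.

The algebra $K$ is idempotent over $R$. So the space of factorizations of $\Theta$ through $\Mod_K$ is contractible, provided that $\Theta(C) = 0$ for the fiber $C$ of $R \to K$. It remains to check this vanishing.

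Let $\Lambda$ be $\Z$ or $I_G$, and $Q_\Lambda$ the cofiber of $F_\Lambda$. It is a dualizable $R$-module. The map $\Theta(F_\Lambda)$ is the adjoint of the perfect pairing \eqref{eq:pairing}, so $\Theta(Q_\Lambda) = 0$. Let $\Theta'$ be the right adjoint of $\Theta$, and $U \in \CC$. The projection formula for dualizable objects gives
$$
Q_\Lambda \otimes_R \Theta'(U) \simeq \Theta'(\Theta(Q_\Lambda) \otimes U) = 0.
$$
Thus the twisted theory $\Theta'(U)$ satisfies condition (c) of Theorem \ref{thm:main}, and is a $K$-module. Since $K \otimes_R C = 0$, we get
$$
\Hom(\Theta(C), U) \simeq \Hom_R(C, \Theta'(U)) \simeq \Hom_K(K \otimes_R C, \Theta'(U)) = 0.
$$
This holds for every $U$, so $\Theta(C) = 0$.
\end{proof}


\end{document}
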